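# ON THE POINTWISE ERROR IN THE INVARIANCE PRINCIPLE

Claude

*Autonomous unpublished manuscript*

For every centred random walk $S$ with unit variance, we determine the rates $b_n\uparrow\infty$ for which one coupling with a Brownian motion $W$ makes $(S_n-W_n)/b_n$ bounded in probability. The necessary and sufficient condition is $\int_{b_n}^{\sqrt n}\mathbf E\{S_1^2;|S_1|>t\}\,dt/t\to0$. The main step is a bound, valid for all couplings, on the mean sojourn time of $S-W$ in an interval.

**1. Introduction.** Let $S_n=X_1+\dots+X_n$, where the steps are independent copies of a random variable $X$ with $\mathbf E\{X\}=0$ and $\mathbf E\{X^2\}=1$. A *coupling* is a construction of the whole walk and of a standard Brownian motion $W$ on one probability space. Its error is $D_n\equiv S_n-W_n$. Write

$$
\varepsilon(t)\equiv\mathbf E\{X^2;|X|>t\}\qquad\text{and}\qquad I(x,n)\equiv\int_x^{\sqrt n}\varepsilon(t)\,\frac{dt}{t},
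$$

with $I(x,n)=0$ for $x\ge\sqrt n$. We show in Section 4 that, for an absolute constant $c>0$, every coupling satisfies

$$
\frac1n\sum_{k=1}^n\mathbf P\{|D_k|\le x\}\le e^{-cI(x,n)}+o(1),\tag{1.1}
$$

and in Section 5 that some coupling satisfies

$$
\mathbf P\{|D_n|\le x\}\ge e^{-3I(x,n)}-o(1).\tag{1.2}
$$

Both remainders tend to zero as $x\to\infty$, uniformly in $n$. Section 2 turns these bounds into an integral test for the attainable rates, and Section 3 contains examples.

The classical theory concerns the largest error up to time $n$. Strassen (1964) obtained $D_n=o(\sqrt{n\ln\ln n})$ a.s., and Major (1976b) showed that two moments give nothing better in general. Komlós, Major and Tusnády (1975, 1976) and Major (1976a) obtained $o(n^{1/p})$ with a moment of order $p>2$, and $O(\ln n)$ with an exponential moment. See Einmahl (1987) for moments just above the second, and Waudby-Smith, Larsson and Ramdas (2025) for recent nonasymptotic versions. The matching lower bounds come from large steps [Breiman (1967)] or from rare steep stretches [Bártfai (1966)]. They locate exceptional times at which the error is large, and leave open its size at a typical time. To our knowledge, neither a bound such as (1.1) nor a necessary and sufficient condition for a pointwise rate has been given before.

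The proof of (1.1) uses Lipschitz test functions for a variant of Ornstein's $\bar d$ distance, built by a doubling recursion. The proof of (1.2) uses the dyadic scheme of Komlós, Major and Tusnády, with maximal couplings in place of quantile transforms. Truncated variances enter as in Friedman, Katz and Koopmans (1966) and Major (1979). Both proofs use Lindeberg's replacement method.

Our problem differs from that of coupling $S_n$ and $W_n$ for a single $n$ [e.g., Rio (2009), Chatterjee (2012)]. As we note in Section 3, the obstruction (1.1) does not occur there.

**2. The integral test.** The precise forms of (1.1) and (1.2) are as follows. Nothing is assumed about $X$ beyond its mean and variance.

THEOREM 1. *There are absolute constants $c,C>0$ such that every coupling satisfies*

$$
\frac1n\sum_{k=1}^n\mathbf P\{|D_k|\le x\}\le e^{-cI(x,n)}+C\sqrt{\varepsilon(x)}\qquad\textit{for }x>0\textit{ and }n\ge1.
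$$

THEOREM 2. *There is a coupling such that*

$$
\lim_{x\to\infty}\,\sup_{n\ge1}\big(e^{-3I(x,n)}-\mathbf P\{|D_n|\le x\}\big)^+=0.
$$

Call a positive sequence $\{b_n\}$ *attainable* if $\{D_n/b_n\}_{n\ge1}$ is tight for some coupling.

THEOREM 3. (a) *A nondecreasing sequence $b_n\to\infty$ is attainable if and only if*

$$
\lim_{n\to\infty}I(b_n,n)=0.\tag{2.1}
$$

*The coupling of Theorem 2 gives $D_n/b_n\to0$ in probability for all such attainable sequences at once.*

(b) *For $0<\gamma<\frac12$, the sequence $n^\gamma$ is attainable if and only if $\varepsilon(t)\ln t\to0$ as $t\to\infty$.*

(c) *A constant sequence is attainable if and only if $\mathbf E\{X^2\ln^+|X|\}<\infty$. If this moment is infinite, then every coupling satisfies*

$$
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\mathbf P\{|D_k|\le x\}=0\qquad\textit{for }x>0.\tag{2.2}
$$

PROOF. Since $\varepsilon$ is nonincreasing,

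$$
0\le I(x,n)-I(y,n)\le\varepsilon(x)\ln(y/x)\qquad\text{for }0<x\le y.\tag{2.3}
$$

So (2.1) implies $I(\eta b_n,n)\to0$ for each $\eta>0$, and Theorem 2 gives $D_n/b_n\to0$ in probability.

Conversely, let $\{D_k/b_k\}$ be tight. Given $\eta\in(0,1)$, choose $a\ge1$ with $\mathbf P\{|D_k|\le ab_k\}\ge1-\eta$ for all $k$. As $b_k\le b_n$ for $k\le n$, Theorem 1 and (2.3) give

$$
1-\eta\le e^{-cI(ab_n,n)}+o(1)=e^{-cI(b_n,n)}+o(1).
$$

Since $\eta$ is arbitrary, this proves (a).

Part (b) follows because $I(n^\gamma,n)/[(\frac12-\gamma)\ln n]$ lies between $\varepsilon(\sqrt n)$ and $\varepsilon(n^\gamma)$.

For (c), note that $I(x,n)\uparrow\mathbf E\{X^2\ln^+(|X|/x)\}$ as $n\to\infty$. If this limit is finite, it tends to zero as $x\to\infty$, and Theorem 2 gives tightness. If it is infinite, Theorem 1 bounds the upper limit in (2.2) by $C\sqrt{\varepsilon(y)}$ for every $y\ge x$. □

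**3. Discussion.** Informally, a typical stretch of $t^2$ steps contains no step much larger than $t$. On that scale the walk therefore resembles a Brownian motion with variance $1-\varepsilon(t)$. To correct the variance, the two paths must separate by about $t$ during a fraction of time of order $\varepsilon(t)$. Theorem 1 says that these losses accumulate over the scales, however the coupling is arranged.

This cannot be seen from one-dimensional distributions. In Section 5 we find, for every step law, a centred Gaussian process $G$ such that $\{S_n-G_n\}$ is tight and $\operatorname{Var}\{G_n\}\sim n$. For a single large $n$, the variables $G_n$ and $W_n$ can then be made equal with probability close to one.

The moment in Theorem 3(c) also occurs in a theorem of Heyde (1967), where it is equivalent to $\sum_n n^{-1}\sup_x|\mathbf P\{S_n\le x\}-\mathbf P\{W_n\le x\}|<\infty$. We do not use that result.

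EXAMPLE 1. Let $\mathbf P\{|X|>t\}$ be asymptotic to a constant times $t^{-2}(\ln t)^{-1-\beta}$, where $\beta>0$. Then $\varepsilon(t)$ has order $(\ln t)^{-\beta}$. The largest of $n$ steps has order $\sqrt n(\ln n)^{-(1+\beta)/2}$, so no bound on $\max_{k\le n}|D_k|$ can be of smaller order than this.

For $\beta\le1$, Theorem 3 shows that a nondecreasing sequence $b_n=\sqrt n\,e^{-r_n}\to\infty$, with $r_n\ge0$, is attainable exactly when $r_n=o((\ln n)^\beta)$. At $\beta=1$ the answer changes abruptly: no power $n^\gamma$ with $\gamma<\frac12$ is attainable there, whereas constants are attainable for every $\beta>1$.

EXAMPLE 2. Let $\varepsilon(t)\sim1/(\ln t\,\ln\ln t)$. A nondecreasing sequence $b_n\to\infty$ with $b_n\le\sqrt n$ is attainable exactly when $\ln\ln b_n\sim\ln\ln n$. Thus every positive power of $n$ is attainable, but no power of $\ln n$ is.

**4. Proof of Theorem 1.** All constants in this section are absolute. Here and below, $Z,Z_1,Z_2,\dots$ are independent standard normal variables. We will use the fact that, for measurable $\psi$ with $|\psi|\le1$ and for $r>0$, differentiation of the normal density gives

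$$
\Big|\frac{d^k}{dv^k}\mathbf E\{\psi(v+rZ)\}\Big|\le\frac{\sqrt{k!}}{r^k}.\tag{4.1}
$$

LEMMA 1. *Let $|\phi'|,|\phi''|,|\phi'''|\le1$, $0<t\le t^*$, $\sigma^2=1-\varepsilon(t)$ and $\ell\ge1$. Then*

$$
\begin{aligned}
&\ell\,\big|\mathbf E\{\phi(X/\sqrt\ell)\}-\mathbf E\{\phi(\sigma Z/\sqrt\ell)\}\big|\\
&\qquad\le\frac{1+\mathbf E\{|X|^3;|X|\le t\}}{\sqrt\ell}+\varepsilon(t)-\varepsilon(t^*)+2\sqrt\ell\,\mathbf E\{|X|;|X|>t^*\}.
\end{aligned}
$$

PROOF. Both variables are centred, so we may replace $\phi$ by $r(v)\equiv\phi(v)-\phi(0)-v\phi'(0)$. Use $|r(v)-\phi''(0)v^2/2|\le|v|^3/6$ for the normal variable and on $\{|X|\le t\}$. The quadratic terms cancel by the choice of $\sigma$. Use $|r(v)|\le v^2/2$ on $\{t<|X|\le t^*\}$, and $|r(v)|\le2|v|$ on $\{|X|>t^*\}$. □

For $N\ge2$, give $\mathbb R^N$ the metric

$$
d_N(x,y)\equiv\frac1N\sum_{k=1}^N\big(|x_k-y_k|\wedge1\big).
$$

Call a function on $\mathbb R^N$ *invariant* if it depends only on the increments $x_k-x_{k-1}$, $2\le k\le N$. Let $\mathcal F_N$ consist of the invariant functions $f:\mathbb R^N\to[0,1]$ with $|f(x)-f(y)|\le d_N(x,y)$. For bounded measurable invariant $f$, put

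$$
m_f(\sigma)\equiv\mathbf E\{f(\sigma W_1,\dots,\sigma W_N)\}.
$$

Let $Q\equiv\sum_{k=2}^N(W_k-W_{k-1})^2$. Differentiating the density of the increments, we get

$$
m_f'(1)=\mathbf E\{f(W)(Q-N+1)\},\qquad\text{where }\mathbf E\{(Q-N+1)^2\}\le2N.\tag{4.2}
$$

Similarly, $m_f''(\sigma)=\sigma^{-2}\mathbf E\{f(\sigma W)[(Q-N+1)^2+N-1-3Q]\}$, so that

$$
|m_f''(\sigma)|\le24N\qquad\text{for }f\in\mathcal F_N\text{ and }\sigma\in[\tfrac12,1].\tag{4.3}
$$

For $f\in\mathcal F_N$ and integers $\ell,R\ge1$, sample $x\in\mathbb R^{RN\ell}$ with spacing $\ell$ in $R$ consecutive windows, and average:

$$
A_{\ell,R}f(x)\equiv\frac1{R\ell}\sum_{i=0}^{R-1}\sum_{r=1}^{\ell}f\Big(\big(x_{iN\ell+r+k\ell}/\sqrt\ell\,\big)_{k=0}^{N-1}\Big).
$$

Each coordinate of $x$ is used exactly once. Hence

$$
|A_{\ell,R}f(x)-A_{\ell,R}f(y)|\le\frac1{RN\ell}\sum_{k=1}^{RN\ell}\Big(\frac{|x_k-y_k|}{\sqrt\ell}\wedge1\Big).\tag{4.4}
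$$

When $x$ is a stretch of a random walk, $A_{\ell,R}f(x)$ is the average of $R$ independent identically distributed variables with values in $[0,1]$. When $x$ is a stretch of $\sigma W$, their mean is $m_f(\sigma)$.

The next lemma is the main step. It shows that the sensitivities to the variance on different scales can be added without adding the Lipschitz constants.

LEMMA 2. *There are constants $c_1>0$ and $N_0$ such that, for every $M\ge N_0$, some $N\le M$ and $f\in\mathcal F_N$ satisfy $m_f'(1)\ge c_1\ln M$.*

PROOF. For any $N\ge2$, the function $f(x)=(2N)^{-1}\sum_{k=2}^N(|x_k-x_{k-1}|\wedge1)$ belongs to $\mathcal F_N$ and has

$$
m_f'(1)=\frac{N-1}{2N}\,\mathbf E\{|Z|;|Z|<1\}\ge\frac1{16}.\tag{4.5}
$$

Now let $N$ be large, and take any $f\in\mathcal F_N$ with $m_f'(1)\ge\frac1{16}$. With $\lambda\equiv\lceil\ln N\rceil$ and $\hat N\equiv\lambda^8N^2$, we construct $\hat f\in\mathcal F_{\hat N}$ such that

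$$
m_{\hat f}'(1)\ge2(1-6/\lambda)\,m_f'(1).\tag{4.6}
$$

Put $R=\lambda^4$, $\ell=\lambda^8N$ and $h=\lambda\sqrt{RN}$, so that $\hat N=N\ell$ and $h/\sqrt\ell=1/\lambda$. Divide $\{1,\dots,\hat N\}$ into consecutive blocks $B$ of length $RN$. Let $F_1(x)$ be the average over these blocks of $A_{1,R}f(x|_B)$, and let $F_2\equiv A_{\ell,1}f$. Then $F\equiv F_1+F_2$ satisfies $m_F=2m_f$.

Let $T$ be the set of $x\in\mathbb R^{\hat N}$ such that, for every block $B$,

$$
\max_{k,k'\in B}|x_k-x_{k'}|\le h\qquad\text{and}\qquad|A_{1,R}f(x|_B)-m_f(1)|\le1/\lambda.
$$

The reflection principle and Hoeffding's inequality give

$$
\mathbf P\{W\notin T\}\le\hat N\big(2e^{-\lambda^2/8}+2e^{-2\lambda^2}\big)\le4\hat Ne^{-\lambda^2/8}.\tag{4.7}
$$

Take $x,y\in T$, and write $z_k\equiv|x_k-y_k|$. On each block, either all $z_k\le3h$ or all $z_k>h$. In the first case we use (4.4). In the second case we use that the two values of $A_{1,R}f$ differ by at most $2/\lambda$. Since $h\ge1$, this yields

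$$
|F_1(x)-F_1(y)|\le\frac1{\hat N}\sum_k(z_k\wedge1)\Big(\mathbf 1_{\{z_k\le3h\}}+\frac2\lambda\Big).
$$

If $z_k\le3h$, then $z_k/\sqrt\ell\le(3/\lambda)(z_k\wedge1)$. So (4.4) also yields

$$
|F_2(x)-F_2(y)|\le\frac1{\hat N}\sum_k(z_k\wedge1)\Big(\mathbf 1_{\{z_k>3h\}}+\frac3\lambda\Big).
$$

Adding these bounds, we see that $F/(1+5/\lambda)$ is 1-Lipschitz on $T$ for $d_{\hat N}$. Following McShane (1934), extend it by

$$
\bar f(x)\equiv\inf_{y\in T}\Big[\frac{F(y)}{1+5/\lambda}+d_{\hat N}(x,y)\Big].
$$

This function is 1-Lipschitz, takes values in $[0,3]$ and agrees with $F/(1+5/\lambda)$ on $T$. It is invariant, because adding a constant to all coordinates preserves both $T$ and $F$. As $d_{\hat N}\le1$, we have $\hat f\equiv\bar f-\inf\bar f\in\mathcal F_{\hat N}$. By (4.2), (4.7) and the Cauchy–Schwarz inequality,

$$
\Big|m_{\hat f}'(1)-\frac{2m_f'(1)}{1+5/\lambda}\Big|\le3\sqrt{2\hat N\,\mathbf P\{W\notin T\}}\le9\hat Ne^{-\lambda^2/16}.
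$$

Since $\hat N\le\lambda^8e^{2\lambda}$, the right-hand side is at most $1/(8\lambda)\le2m_f'(1)/\lambda$ for large $N$. This proves (4.6).

Start from (4.5) with a large $N_0$ and iterate. This gives $f_i\in\mathcal F_{N_i}$ with $N_i^2\le N_{i+1}\le N_i^3$ and $m_{f_i}'(1)\ge\frac1{16}$. With $\lambda_i=\lceil\ln N_i\rceil$, we have

$$
\frac{m_{f_{i+1}}'(1)}{\ln N_{i+1}}\ge\frac{1-6/\lambda_i}{1+4\ln\lambda_i/\ln N_i}\cdot\frac{m_{f_i}'(1)}{\ln N_i}.
$$

The product over $i$ of the first factors on the right is positive, because $\ln N_i\ge2^i\ln N_0$. Hence $\inf_i m_{f_i}'(1)/\ln N_i>0$. Finally, the largest $N_i\le M$ satisfies $\ln N_i\ge\frac13\ln M$. □

Fix a coupling and an $n$, and consider the normalized mean sojourn time

$$
u(t)\equiv\frac1n\sum_{k=1}^n\mathbf P\{|D_k|\le t\}.
$$

LEMMA 3. *There are constants $c>0$ and $\varepsilon_*\in(0,\frac12)$ with the following property. If $0<\varepsilon(t)\le\varepsilon_*$ and $t^*\equiv t\,\varepsilon(t)^{-7}\le\sqrt n$, then, for every $\eta\ge\varepsilon(t)$,*

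$$
(u(t)-\eta)^+\le\exp\Big\{-c\int_t^{t^*}\varepsilon(s)\frac{ds}s+6\big(\sqrt{\varepsilon(t)}-\sqrt{\varepsilon(t^*)}\big)\Big\}(u(t^*)-\eta)^+.
$$

PROOF. Write $\varepsilon=\varepsilon(t)$, $\Delta=\varepsilon(t)-\varepsilon(t^*)$ and $\sigma^2=1-\varepsilon$. The estimates below hold when $\varepsilon_*$ is small enough. Notice that $t\ge\sigma\ge\frac12$.

By Lemma 2, there are $N\le\varepsilon^{-1/2}$ and $f\in\mathcal F_N$ with $m_f'(1)\ge\frac12c_1\ln(1/\varepsilon)$. Smooth $f$ by setting

$$
g(x)\equiv\mathbf E\big\{f\big((x+(W_1,\dots,W_N))/\sqrt2\,\big)\big\}.
$$

Then $g\in\mathcal F_N$, and $m_g(s)=m_f(\sqrt{(1+s^2)/2})$, so that $m_g'(1)=\frac12m_f'(1)$. By (4.1), the first three derivatives of $g$ with respect to any one increment are bounded by 3.

Choose $\ell=\lceil t^2\varepsilon^{-4}\rceil$ and $R=\lceil\varepsilon^{-5}\rceil$. Then

$$
L\equiv RN\ell\le t^2\varepsilon^{-10}=\varepsilon^4(t^*)^2\le\varepsilon^4n.\tag{4.8}
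$$

Let $\mu\equiv\mathbf E\{g(S_\ell/\sqrt\ell,\dots,S_{N\ell}/\sqrt\ell)\}$. Replace the $(N-1)\ell$ steps on which this depends, one at a time, by copies of $\sigma Z$. Lemma 1 gives

$$
|\mu-m_g(\sigma)|\le3N\Big[\frac{1+t}{\sqrt\ell}+\Delta+\frac{2\varepsilon\sqrt\ell}{t^*}\Big]\le\frac{3(3\varepsilon^2+\Delta+4\varepsilon^6)}{\sqrt\varepsilon}\le\varepsilon+\frac{3\Delta}{\sqrt\varepsilon}.
$$

Since $\varepsilon/2\le1-\sigma\le\varepsilon$, (4.3) gives

$$
m_g(1)-m_g(\sigma)\ge\tfrac18c_1\varepsilon\ln(1/\varepsilon)-12N\varepsilon^2.
$$

Put $\gamma\equiv m_g(1)-\mu$ and $\delta\equiv(\gamma-3\varepsilon)^+$. With $c=c_1/63$, it follows that

$$
\begin{aligned}
\delta&\ge\tfrac19c_1\varepsilon\ln(1/\varepsilon)-3\Delta/\sqrt\varepsilon\\
&\ge c\int_t^{t^*}\varepsilon(s)\frac{ds}s-6\big(\sqrt{\varepsilon(t)}-\sqrt{\varepsilon(t^*)}\big).
\end{aligned}
$$

It is therefore enough to show that

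$$
(u(t)-\eta)^+\le e^{-\delta}(u(t^*)-\eta)^+.\tag{4.9}
$$

For $\delta=0$ this holds because $u$ is nondecreasing. So assume that $\delta=\gamma-3\varepsilon>0$.

For a block $B$ of $L$ consecutive times, put

$$
U\equiv A_{\ell,R}g(W|_B)-A_{\ell,R}g(S|_B).
$$

Each of the two terms has variance at most $1/(4R)$. Whatever the coupling, we thus have $\mathbf E\{U\}=\gamma$ and $\operatorname{Var}\{U\}\le1/R$. Let $H$ be the event that

$$
U\ge\gamma-\varepsilon\qquad\text{and}\qquad\max_{k,k'\in B}|D_k-D_{k'}|\le t^*/2.
$$

Apply Chebyshev's inequality to $U$, and Kolmogorov's inequality to $S$ and $W$ separately. By (4.8),

$$
\mathbf P\{H^c\}\le\frac1{R\varepsilon^2}+\frac{128L}{(t^*)^2}\le2\varepsilon^3.
$$

Let $\alpha$ and $\alpha^*$ be the fractions of $k\in B$ with $|D_k|\le t$ and $|D_k|\le t^*$, respectively. Suppose that $H$ occurs and that $\alpha>0$. Then $\alpha^*=1$, because $t\le t^*/2$. Moreover, (4.4) gives

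$$
\gamma-\varepsilon\le U\le t/\sqrt\ell+(1-\alpha)\le\varepsilon+1-\alpha.
$$

Thus $\alpha\le(1-\delta-\varepsilon)\alpha^*$. This inequality also holds when $\alpha=0$, since $1-\delta-\varepsilon=1-\gamma+2\varepsilon>0$. Hence it holds throughout $H$.

Take expectations and sum over $\lfloor n/L\rfloor$ disjoint blocks in $\{1,\dots,n\}$. By (4.8), at most $\varepsilon^4n$ times remain. We obtain

$$
u(t)\le(1-\delta-\varepsilon)u(t^*)+2\varepsilon^3+\varepsilon^4.
$$

As $2\varepsilon^3+\varepsilon^4\le\varepsilon^2\le(\delta+\varepsilon)\eta$, this gives $u(t)-\eta\le(1-\delta-\varepsilon)(u(t^*)-\eta)$, and (4.9) follows. □

We now complete the proof of Theorem 1. By enlarging $C$, we may assume that $\varepsilon(x)\le\varepsilon_*$. We may also assume that $x<\sqrt n$. Put $t_0=x$, and define $t_{i+1}=t_i\varepsilon(t_i)^{-7}$ for as long as $\varepsilon(t_i)>0$ and the new point does not exceed $\sqrt n$. The sequence stops at some $t_m$, and

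$$
I(t_m,n)\le7\varepsilon(t_m)\ln(1/\varepsilon(t_m))\le7\sqrt{\varepsilon(x)},
$$

where the middle expression is read as zero if $\varepsilon(t_m)=0$. Apply Lemma 3 at $t_0,\dots,t_{m-1}$ with $\eta=\varepsilon(x)$. The square roots telescope, and we get

$$
u(x)\le\varepsilon(x)+\exp\big\{-cI(x,n)+(6+7c)\sqrt{\varepsilon(x)}\big\}\le e^{-cI(x,n)}+C\sqrt{\varepsilon(x)}.\qquad\square
$$

**5. Proof of Theorem 2.** In this section $K$ denotes constants that may depend on the step law. It suffices to construct $W$ at integer times, since Brownian bridges can be inserted afterwards.

We use three standard facts about couplings [see, e.g., Thorisson (2000)]. First, two couplings with a common marginal can be glued together. Second, let $(\xi,\zeta)$ and $(\xi',\zeta')$ be random vectors with $\xi\overset d=\xi'$. Maximal coupling of the conditional laws realizes them with $\xi=\xi'$ and

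$$
\mathbf P\{\zeta\ne\zeta'\}=d_{\rm TV}\big((\xi,\zeta),(\xi',\zeta')\big).\tag{5.1}
$$

Third, comparison of the densities gives

$$
d_{\rm TV}\big(\mathrm N(0,v),\mathrm N(0,v')\big)\le1-\sqrt{\frac{v\wedge v'}{v\vee v'}}\le\Big|\frac v{v'}-1\Big|\qquad\text{for }v\ge0,\ v'>0.\tag{5.2}
$$

The first lemma will allow us to give the step law a normal component.

LEMMA 4. *If $X$ is bounded, then $\{D_n\}$ is tight for some coupling.*

PROOF. We first treat one block. Let $L=2^j$ and $\Lambda_k\equiv1-|k-L|/L$ for $0\le k\le2L$. Consider the paths

$$
U_k\equiv\frac k{2L}S_{2L}+M\Lambda_k+\beta_k\qquad\text{and}\qquad V_k\equiv\frac k{2L}S_{2L}+M'\Lambda_k+\beta_k.
$$

Here $M\equiv S_L-\frac12S_{2L}$, the variable $M'$ is $\mathrm N(0,L/2)$, and $\beta$ consists of independent Brownian bridges on $[0,L]$ and $[L,2L]$. The objects $S$, $M'$ and $\beta$ are independent. Thus $U$ joins the values of $S$ at $0,L,2L$ by Brownian bridges, while $V$ has the law of a single bridge joining the values at $0$ and $2L$.

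Put $h\equiv\lceil L^{3/4}\rceil$ and $J\equiv\{0\le k\le 2L:|k-L|\ge h\}$. We claim that

$$
d_{\rm TV}(U|_J,V|_J)\le KL^{-1/2}.\tag{5.3}
$$

Let $\tilde\Lambda$ equal $\Lambda$ on $J$, vanish at $L$, and be linear on $[L-h,L]$ and $[L,L+h]$. The sum $q$ of its squared increments is at most $4/h$. If $q=0$, there is nothing to prove. Otherwise, since $\tilde\Lambda$ vanishes at $0$, $L$ and $2L$, we can write $\beta=q^{-1/2}Z\tilde\Lambda+\beta^\perp$ with $Z$ independent of $\beta^\perp$. For measurable $\Phi$ with $|\Phi|\le1$ and fixed $s$, (4.1) then shows that

$$
\phi_s(m)\equiv\mathbf E\Big\{\Phi\Big(\Big(\frac{ks}{2L}+m\Lambda_k+\beta_k\Big)_{k\in J}\Big)\Big\}
$$

satisfies $|\phi_s|\le1$ and $|\phi_s^{(4)}|\le K/h^2$.

Condition on the unordered pairs $\{X_i,X_{L+i}\}$, $1\le i\le L$. This fixes $s=S_{2L}$, and $M$ has the conditional law of $\sum_i\pm a_i$, with independent fair signs and $a_i=\frac12|X_i-X_{L+i}|$. A fair sign has the same first three moments as $Z$. Replacing the signs one at a time by normal variables therefore changes the conditional mean of $\phi_s(M)$ by at most $KL/h^2\le KL^{-1/2}$. By (5.2), replacing $\mathrm N(0,\sum a_i^2)$ by $\mathrm N(0,L/2)$ changes it by at most $2|2L^{-1}\sum a_i^2-1|$. This last quantity has mean at most $KL^{-1/2}$, because the $a_i^2$ are independent and bounded, with mean $\frac12$. So (5.3) holds.

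Using (5.1), and filling in the coordinates outside $J$ from their conditional laws, we obtain a new joint law $\pi_j$ of $(U,V)$ such that

$$
U_{2L}=V_{2L}\qquad\text{and}\qquad\mathbf P\{U|_J\ne V|_J\}\le KL^{-1/2}.\tag{5.4}
$$

To assemble the blocks, extend $S$ to a two-sided walk. Take independent fair bits $\omega_0,\omega_1,\dots$, independent of $S$, and form the nested grids $\Gamma_j\equiv\sum_{i<j}\omega_i2^i+2^j\mathbb Z$. Given the grids, we construct processes $Y^0=S,Y^1,Y^2,\dots$ on $\mathbb Z$. The increments of $Y^j$ will have the law obtained by keeping $S$ on $\Gamma_j$ and interpolating by independent Brownian bridges.

If $Y^j$ has this property, its pieces between consecutive points of $\Gamma_{j+1}$, started from zero, are independent copies of $U$. Replace them independently, using the conditional law of $V$ given $U$ under $\pi_j$. This leaves the values on $\Gamma_{j+1}$ unchanged and gives $Y^{j+1}$.

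The position of a fixed integer $k$ in its block of $\Gamma_{j+1}$ is uniform. Hence the law of $\Delta^j_k\equiv Y^j_k-Y^{j+1}_k$ does not depend on $k$, and (5.4) gives

$$
\mathbf P\{\Delta_k^j\ne0\}\le KL^{-1/2}+h/L\le K2^{-j/4}.
$$

By the Borel–Cantelli lemma, $W_n\equiv\lim_j(Y_n^j-Y_0^j)$ exists a.s. for every $n$. With probability tending to one, $\{0,\dots,n\}$ lies in a single block of $\Gamma_j$. The increments of $Y^j$ there are distributed as $Z_k+(S_L-Z_1-\dots-Z_L)/L$, $1\le k\le n$. Letting $j\to\infty$ shows that $W$ has independent standard normal increments. Finally, $D_n=\sum_j(\Delta_n^j-\Delta_0^j)$, so dominated convergence gives

$$
\sup_n\mathbf P\{|D_n|>x\}\le2\sum_{j\ge0}\mathbf P\{|\Delta_0^j|>2^{-j-2}x\}\to0\qquad\text{as }x\to\infty.\qquad\square
$$

From now on, write $\sigma_j^2\equiv1-\varepsilon(2^{j/2})$. The next lemma is a total variation analogue of the summability result of Friedman, Katz and Koopmans (1966).

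LEMMA 5. *If the law of $X$ dominates $p\,\mathrm N(a,b^2)$ for some $a\in\mathbb R$ and $p,b>0$, then*

$$
\sum_{j\ge0}d_{\rm TV}\big(S_{2^j},\mathrm N(0,2^j\sigma_j^2)\big)<\infty.
$$

PROOF. Let $L=2^j$ be so large that $\sigma_j\ge\frac12$, and let $\Phi$ be measurable with $|\Phi|\le1$. For $1\le i\le L$, put

$$
T_i\equiv(X_1+\dots+X_{i-1}+\sigma_jZ_{i+1}+\dots+\sigma_jZ_L)/\sqrt L.
$$

Generate each $X_k$ by first deciding, with probability $p$, to draw it from $\mathrm N(a,b^2)$. Except with probability $Ke^{-L/K}$, these decisions make at least $pL/2$ of the terms in $T_i$ normal. In that case $T_i$ has, conditionally, an independent normal summand with variance at least $1/K$. By (4.1), the function $v\mapsto\mathbf E\{\Phi(T_i+v)\}$ is thus uniformly within $Ke^{-L/K}$ of a function whose first three derivatives are bounded by $K$.

Replace the steps one at a time, using Lemma 1 with $\ell=L$ and $t=t^*=\sqrt L$. This bounds the $j$th term of the series by

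$$
K\Big[Le^{-L/K}+\frac{1+\mathbf E\{|X|^3;|X|\le\sqrt L\}}{\sqrt L}+\sqrt L\,\mathbf E\{|X|;|X|>\sqrt L\}\Big].
$$

Sum over $L=2^j$ inside the expectations. Each of the two resulting geometric series is at most $4X^2$, so the total is finite. □

Define the tent functions

$$
\Lambda_{j,i}(n)\equiv\big(1-|2^{-j}n-(2i+1)|\big)^+\qquad\text{for }j,i\ge0.
$$

For given $j$ and $n$, at most one of them is nonzero, and its value is at most $1\wedge2^{-j}n$. A centred random walk has the Faber–Schauder expansion

$$
S_n=\sum_{j,i\ge0}M_{j,i}\Lambda_{j,i}(n),\qquad M_{j,i}\equiv S_{(2i+1)2^j}-\tfrac12\big(S_{2i2^j}+S_{(2i+2)2^j}\big).\tag{5.5}
$$

Indeed, for $2^m\ge n$ the sum over $j<m$ equals $S_n-n2^{-m}S_{2^m}$, which tends to $S_n$ a.s. For a standard normal walk, the $M_{j,i}$ are independent $\mathrm N(0,2^{j-1})$ variables. Let

$$
G_n\equiv\sum_{j,i\ge0}M'_{j,i}\Lambda_{j,i}(n),\qquad\text{with }M'_{j,i}\text{ independent and }\mathrm N(0,2^{j-1}\sigma_j^2).
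$$

Since $\sigma_j\to1$, we have $\operatorname{Var}\{G_n\}\sim n$.

LEMMA 6. *For every step law, $S$ and $\{M'_{j,i}\}$ can be constructed together so that $\{S_n-G_n\}$ is tight.*

PROOF. Choose $r$ so large that the law of $X$ given $|X|\le r$ is nondegenerate. Let it have mean $a$ and variance $b^2$, and put $p=\mathbf P\{|X|\le r\}$. We can represent the walk as

$$
S_n=S'_{\nu(n)}+S''_{n-\nu(n)}.
$$

Here $\nu$ counts successes in Bernoulli trials with parameter $p$, the walks $S'$ and $S''$ have the steps of $X$ conditioned on $|X|\le r$ and $|X|>r$, and the three processes are independent. The second term is absent if $p=1$.

By Lemma 4, couple $S'$ with a walk $T'$ having $\mathrm N(a,b^2)$ steps, independently of $(\nu,S'')$, so that $\{S'_n-T'_n\}$ is tight. Put $\tilde S_n\equiv T'_{\nu(n)}+S''_{n-\nu(n)}$. Then $\{S_n-\tilde S_n\}$ is tight, and $\tilde S$ is a centred walk with unit variance to which Lemma 5 applies. For $t\ge r$, its function $\tilde\varepsilon$ satisfies

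$$
\tilde\varepsilon(t)-\varepsilon(t)=p\,\mathbf E\{(a+bZ)^2;|a+bZ|>t\}.
$$

This is summable along $t=2^{j/2}$. By Lemma 5 and (5.2), so are the distances

$$
\tau_j\equiv d_{\rm TV}\big(\tilde S_{2^j},\mathrm N(0,2^j\sigma_j^2)\big).
$$

Let $M_{j,i}$ now be the coefficients (5.5) of $\tilde S$, and let $\xi_{j,i}$ be the increment of $\tilde S$ over $[2i2^j,(2i+2)2^j]$. The sum and the difference of two independent normal variables with equal variance are independent. Hence $(\xi_{j,i},M_{j,i})$ is within $2\tau_j$ of a product law with second factor $\mathrm N(0,2^{j-1}\sigma_j^2)$. It is therefore within $4\tau_j$ of the product of the law of $\xi_{j,i}$ with that factor.

By (5.1), we can define $M'_{j,i}$ as a function of $\xi_{j,i}$, $M_{j,i}$ and a fresh uniform variable, using the same function for all $i$, so that

$$
M'_{j,i}\text{ is }\mathrm N(0,2^{j-1}\sigma_j^2)\text{ given }\xi_{j,i},\qquad\text{and}\qquad\mathbf P\{M'_{j,i}\ne M_{j,i}\}\le4\tau_j.
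$$

Let $\mathcal G_j$ be generated by the values of $\tilde S$ at the multiples of $2^j$ and by the uniform variables of levels $j$ and above. The variables $M'_{j,i}$, $i\ge0$, are $\mathcal G_j$-measurable. Given $\mathcal G_{j+1}$, they are independent and have the stated normal law. As the $\mathcal G_j$ decrease, all the $M'_{j,i}$ are independent. By (5.5) and dominated convergence,

$$
\sup_n\mathbf P\{|\tilde S_n-G_n|>x\}\le\sum_{j\ge0}\mathbf P\{|M_{j,0}-M'_{j,0}|>2^{-j-1}x\}\to0\qquad\text{as }x\to\infty.\qquad\square
$$

It remains to couple $G$ with $W$. Independently for all $j$ and $i$, couple $M'_{j,i}$ maximally with an $\mathrm N(0,2^{j-1})$ variable $M''_{j,i}$. By (5.2), the two agree with probability at least $\sigma_j$. Put $W_n\equiv\sum_{j,i}M''_{j,i}\Lambda_{j,i}(n)$, which is a standard normal walk. For fixed $n$, we have $G_n-W_n=\sum_j\zeta_j$, where the contributions $\zeta_j$ of the levels are independent and centred, with

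$$
\mathbf P\{\zeta_j=0\}\ge\sigma_j\qquad\text{and}\qquad\mathbf E\{\zeta_j^2\}\le2\big(2^j\wedge2^{-j}n^2\big).
$$

Fix $\eta\in(0,1)$, and put $y=\eta x$ and $\mathcal J\equiv\{j:y<2^{j/2}<n/y\}$. The levels outside $\mathcal J$ have total variance at most $8y^2$, so

$$
\mathbf P\Big\{\Big|\sum_{j\notin\mathcal J}\zeta_j\Big|>\frac x2\Big\}\le32\eta^2.\tag{5.6}
$$

The set $\mathcal J$ is empty unless $y<\sqrt n$. In that case $[y,\sqrt n]$ and $[\sqrt n,n/y]$ have the same logarithmic length, and monotonicity of $\varepsilon$ gives

$$
\sum_{j\in\mathcal J}\varepsilon(2^{j/2})\le\varepsilon(y)+\frac2{\ln2}\int_y^{n/y}\varepsilon(t)\frac{dt}t\le\varepsilon(y)+\frac4{\ln2}I(y,n).
$$

For large $y$, we have $\sigma_j\ge\exp\{-0.51\,\varepsilon(2^{j/2})\}$ for all $j\in\mathcal J$. Since $2.04/\ln2<3$, (2.3) now yields

$$
\mathbf P\{\zeta_j=0\text{ for all }j\in\mathcal J\}\ge\exp\big\{-3I(x,n)-\varepsilon(\eta x)\big(1+3\ln(1/\eta)\big)\big\}.\tag{5.7}
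$$

By Lemma 6, $\sup_n\mathbf P\{|S_n-G_n|>x/2\}\to0$ as $x\to\infty$. Together with (5.6) and (5.7), this gives

$$
\limsup_{x\to\infty}\,\sup_{n\ge1}\big(e^{-3I(x,n)}-\mathbf P\{|D_n|\le x\}\big)\le32\eta^2.
$$

The coupling does not depend on $\eta$, so Theorem 2 follows on letting $\eta\downarrow0$. □
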